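\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nodes}{\mathcal{N}}
\newcommand{\num}[1]{\lvert #1\rvert}

\begin{document}

\title[The realization problem for splice diagrams]
{The realization problem for splice diagrams of singularity links and graph orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisenbud and Neumann classified the integer homology sphere links of surface singularities by their splice diagrams. We extend this classification to rational homology spheres. We give a necessary and sufficient condition for a weighted tree to be the splice diagram of a singularity link, or of a graph orbifold, and we describe and count all realizations. This solves the realization problem, which Pedersen had settled for orbifolds with two nodes. The condition is checked one prime at a time and can be decided in polynomial time. We also determine which splice diagram equations satisfy the congruence condition for some orbifold, and we find a singularity link with three nodes, satisfying the semigroup condition, for which no choice of equations does.
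\end{abstract}
\maketitle

\section{Introduction}

The link of a normal surface singularity is a graph manifold. When it is a rational homology sphere, much of its topology is recorded in a small weighted tree, the splice diagram. These diagrams go back to Siebenmann \cite{Sie} and Eisenbud and Neumann \cite{EN}, and for integer homology spheres they give a classification. A weighted tree is the splice diagram of an integer homology sphere singularity link exactly when its weights and edge determinants are positive and the weights around each node are pairwise coprime. The link is then unique.

Neumann and Wahl extended splice diagrams to rational homology spheres \cite{NW02,NW05}. The diagram then determines the universal abelian cover of the link \cite{Ped1}, and under the semigroup condition it gives the equations of a complete intersection \cite{NW05}. The classification, however, does not carry over: one diagram may belong to several links, or to none. Neumann and Wahl found a necessary condition, the ideal condition. Pedersen \cite{Ped2} enlarged the question to graph orbifolds and proved that the ideal condition is sufficient for diagrams with two nodes. He also showed that
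$$\xymatrix@R=14pt@C=30pt@M=0pt@W=0pt@H=0pt{
\circ&&&\circ&&&\circ\\
&\circ\ar@{-}[ul]_{2}\ar@{-}[dl]^{3}\ar@{-}[rr]_(.25){11}_(.75){10}&&
\circ\ar@{-}[u]_{2}\ar@{-}[rr]_(.25){7}_(.75){20}&&
\circ\ar@{-}[ur]^{2}\ar@{-}[dr]_{3}&\\
\circ&&&&&&\circ}$$
comes from no graph orbifold, although it satisfies the semigroup condition. He extracted a further necessary condition from this example, gave a diagram with four nodes showing that it is still not sufficient, and left the general problem open.

In this article we solve the problem. Call a splice diagram $\Gamma$ \emph{positive} if its signs, weights and edge determinants are positive, as they are for a singularity link. Let $V$ be the set of vertices and let $l_{vu}$ be the linking numbers. For a node $v$ and $x\in\Z^V$ put
\[
m_v(x)=\sum_{u\in V}l_{vu}x_u .
\]
Let $D(\Gamma)$ be the greatest common divisor of the edge determinants, with $D(\Gamma)=0$ if there is only one node. We write $\nu_q$ for the valuation at a prime $q$.

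\begin{thm}\label{main}
Let $\Gamma$ be a positive splice diagram and $h$ a positive integer.
\begin{enumerate}
\item $\Gamma$ is the splice diagram of a graph orbifold $M$ with $\num{H_1^{orb}(M)}=h$ if and only if $h$ divides $D(\Gamma)$ and for every prime $q$ there is an $x\in\Z^V$ such that
\[
\nu_q(m_v(x))=\nu_q(h)\quad\text{for all nodes }v.
\]
\item $\Gamma$ is the splice diagram of a singularity link $M$ with $\num{H_1(M)}=h$ if and only if, in addition, $x$ can always be chosen with $q\nmid x_w$ for all leaves $w$.
\end{enumerate}
\end{thm}

In the diagram above the edge determinants are $26$ and $20$, so $h$ would divide $2$. But all linking numbers of the right-hand node are divisible by $4$, so the condition fails at $q=2$.

Sections \ref{splice} and \ref{plumbing} reduce the problem to a system of quadratic congruences, and in Section \ref{realization} we linearize this system and prove Theorem \ref{main}. The proof describes every realization. We use this in Section \ref{counting} to count them, and for $h=1$ we recover the theorem of Eisenbud and Neumann. In Section \ref{primes} we show that at large primes the criterion for orbifolds is a condition on one finite abelian group, and we find exactly how large the primes have to be. Section \ref{algorithm} gives a polynomial time algorithm.

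Pedersen's interest in the problem came from the conjecture that the link of the splice diagram equations is the universal abelian cover. He proved this for two nodes by finding an orbifold with the given diagram which satisfies the congruence condition, and he proposed the same route in general. In Section \ref{congruence} we determine when such an orbifold exists, and show that it need not exist for three nodes. That section concerns the method only, and we make no claim about the conjecture itself.

The proofs are elementary. They use the familiar multiplicity systems on plumbing graphs (see \cite{EN}) in reverse, recovering the graph from the multiplicities at its nodes.

\section{Splice Diagrams}\label{splice}

A \emph{splice diagram} $\Gamma$ is a finite tree whose vertices are \emph{leaves}, of valence one, and \emph{nodes}, of valence at least three. The set $\nodes$ of nodes is assumed non-empty. For each node $v$ and each neighbor $w$ there is a weight $d_{vw}$, written at $v$ on the edge $vw$. Weights on edges to leaves are at least $2$. The nodes also carry signs, which are positive except in Remark \ref{signs}.

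Let $d_v$ be the product of the weights at $v$, and put $N_{vw}=d_v/d_{vw}$. An edge $e=vw$ between two nodes is an \emph{inner edge}, and its \emph{edge determinant} is
\[
D_e=d_{vw}d_{wv}-N_{vw}N_{wv}.
\]
The \emph{branch} $\Gamma_{vw}$ is the component of $\Gamma-v$ containing $w$. It includes the edge $vw$ but not the vertex $v$.

The \emph{linking number} $l_{vu}$ is the product of the weights adjacent to, but not on, the path from $v$ to $u$. In particular $l_{vv}=d_v$. If $vw$ is an inner edge and $u\notin\Gamma_{vw}$, then $d_{vw}$ is one of the factors of $l_{vu}$, and
\begin{equation}\label{step}
l_{wu}=\frac{N_{wv}}{d_{vw}}\,l_{vu}.
\end{equation}

Let $L=(l_{vu})_{v,u\in\nodes}$. Define a symmetric matrix $B$ on $\nodes$ by $B_{vw}=-1/D_{vw}$ for adjacent nodes, by $B_{vw}=0$ for distinct non-adjacent nodes, and by
\[
B_{vv}=\frac1{d_v}+\sum_{w}\frac{N_{wv}}{d_{vw}D_{vw}},
\]
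where $w$ runs over the nodes adjacent to $v$. These diagonal entries occur in Pedersen's formula for the rational Euler numbers \cite[Proposition 3.4]{Ped1}. For any matrix $Q$ on $\nodes$ we write $Q[vw]$ for the principal submatrix on the nodes of $\Gamma_{vw}$. Let $P$ be the product of all edge determinants and leaf weights of $\Gamma$, and let $P_{vw}$ be the same product over the edges of $\Gamma_{vw}$.

\begin{lemma}\label{inverse}
Allow the weights to be any non-zero rational numbers such that all $D_e\ne0$.
\begin{enumerate}
\item $B=L^{-1}$.
\item Fix a node $r$, and write each inner edge as $vw$ with $v$ nearer to $r$. Then
\[
y^{T}By=\frac{y_r^2}{d_r}+\sum_{vw}\frac{d_{vw}}{N_{wv}D_{vw}}
\Big(y_w-\frac{N_{wv}}{d_{vw}}y_v\Big)^2 .
\]
\item $\det B=1/P$ and $\det B[vw]=d_{vw}/P_{vw}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
(BL)_{vu}=\frac{l_{vu}}{d_v}+\sum_w\frac1{D_{vw}}\Big(\frac{N_{wv}}{d_{vw}}l_{vu}-l_{wu}\Big).
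\]
By \eqref{step} the term of $w$ vanishes unless $u\in\Gamma_{vw}$. In that case $l_{wu}=l_{vu}d_{wv}/N_{vw}$, and the term equals $-l_{vu}/d_v$. There is one such $w$ if $u\neq v$ and none if $u=v$. This proves (1).

Part (2) follows by expanding the squares and using
\[
\frac{d_{vw}}{N_{wv}D_{vw}}=\frac1{d_w}+\frac{N_{vw}}{d_{wv}D_{vw}}.
\]

The change of variables in (2) is unitriangular, so $\det B$ is the product of the coefficients. Each numerator $d_{vw}$ cancels a factor in the denominator of the coefficient belonging to $v$, and $1/P$ remains. For $B[vw]$, take $r=v$ and set the variables outside $\Gamma_{vw}$ equal to zero. The same cancellation then leaves only the numerator $d_{vw}$.
\end{proof}

\section{Graph Orbifolds and Plumbing}\label{plumbing}

We recall how rational homology sphere graph orbifolds and their splice diagrams are described by plumbing; see \cite[Section 2]{Ped1} and \cite[Sections 2, 3 and 5]{Ped2}. An orbifold whose splice diagram has the same underlying tree as $\Gamma$ is given by the following \emph{plumbing data}:
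\begin{itemize}
\item an integer $b_v$ for each node;
\item an integer $n_e\geq1$ for each edge;
\item integers $0\le p_{vw}<n_{vw}$ for each node $v$ and neighbor $w$, such that $p_{vw}p_{wv}\equiv1\pmod{n_{vw}}$ on inner edges.
\end{itemize}
In the plumbing diagram all vertices have genus zero, and the node $v$ has Euler number $-b_v$. The edge $vw$ is replaced by the string with Euler numbers at most $-2$ whose continued fraction, read from $v$, is $n_{vw}/p_{vw}$. The string is empty if $p_{vw}=0$. If $w$ is a leaf, the string ends in an orbifold curve of degree $o_w=\gcd(n_{vw},p_{vw})$. So we have a manifold exactly when all $o_w=1$.

Eliminating the strings from the negative of the intersection matrix leaves a matrix $Q$ on $\nodes$. Its diagonal entries and its entries on inner edges are
\[
Q_{vv}=b_v-\sum_w\frac{p_{vw}}{n_{vw}},\qquad Q_{vw}=-\frac1{n_{vw}},
\]
and its other entries are zero. Put
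\begin{equation}\label{weights}
\tilde h=\det Q\prod_{e}n_e,\qquad
\tilde d_{vw}=\det Q[vw]\prod_{e\subset\Gamma_{vw}}n_e .
\end{equation}
These are the determinants of the plumbing diagram and of its branches, multiplied by the orbifold degrees they contain. We require $\tilde h\ne0$. Then $\num{H_1^{orb}}=\num{\tilde h}$, the splice diagram has weights $\num{\tilde d_{vw}}$, and the sign at $v$ is that of $(Q^{-1})_{vv}$.

Since $Q$ is supported on a tree, its $(u,v)$ cofactor is the product of the $1/n_e$ along the path from $u$ to $v$, times the principal minor on the nodes off that path. Hence
\begin{equation}\label{cofactor}
\tilde h\,Q^{-1}=\tilde L,
\end{equation}
where $\tilde L$ is the matrix of linking numbers formed from the $\tilde d_{vw}$. This is the identity of \cite[Theorem 12.2]{NW05}. It holds whatever the diagonal entries of $Q$ are, as long as $Q$ is invertible.

\begin{defn}
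A \emph{realization} of $\Gamma$ of \emph{order} $h$ is a set of plumbing data on the tree of $\Gamma$ with splice diagram $\Gamma$ and $\num{\tilde h}=h$. It is \emph{smooth} if all $o_w=1$.
\end{defn}

\begin{prop}\label{reduction}
Let $\Gamma$ be positive. Plumbing data form a realization of order $h$ if and only if
\begin{equation}\label{ne}
n_e=D_e/h\ \text{ on inner edges},\qquad n_{vw}=d_{vw}\ \text{ for leaves }w,
\end{equation}
and $b_v=hB_{vv}+\sum_w p_{vw}/n_{vw}$ at every node. The plumbing diagram is then negative definite.
\end{prop}

\begin{proof}
The conditions say that the leaf weights are correct and that $Q=hB$. If they hold, then Lemma \ref{inverse}(3) and \eqref{weights} give $\tilde h=h$ and $\tilde d_{vw}=d_{vw}$. Here we use that a branch has as many nodes as inner edges, while $\Gamma$ has one more. By Lemma \ref{inverse}(2), $Q$ is positive definite. So all signs are positive. Since the strings are negative definite, so is the plumbing diagram.

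Conversely, take a realization, and mark with a tilde the quantities formed from the $\tilde d_{vw}$. The signs are positive, so $\tilde d_v/\tilde h>0$ by \eqref{cofactor}. As $D_{vw}>0$, the number $\tilde D_{vw}$ is non-zero and has the sign of $\tilde d_{vw}\tilde d_{wv}$. Now $Q=\tilde h\tilde B$ by Lemma \ref{inverse}(1), and Lemma \ref{inverse}(2) writes $Q$ as a sum of squares whose coefficients have the signs of the $\tilde h/\tilde d_w$. Thus $Q$ is positive definite. It follows that $\tilde h=h$ and $\tilde d_{vw}=d_{vw}$, and so $Q=hB$.
\end{proof}

By Grauert's theorem \cite{Gr} a smooth realization is therefore the minimal good resolution graph of a normal surface singularity. The oriented link determines this graph \cite{Neu}. So the singularity links with splice diagram $\Gamma$ correspond to the smooth realizations modulo the automorphisms of $\Gamma$.

\section{The Realization Theorem}\label{realization}

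Fix a positive diagram $\Gamma$ and a positive divisor $h$ of $D(\Gamma)$, and define the $n_e$ by \eqref{ne}. Let $\Z_q$ denote the $q$-adic integers.

\begin{defn}
A \emph{$q$-solution} is a collection $p$ of classes $p_{vw}\in\Z_q/n_{vw}\Z_q$ such that $p_{vw}p_{wv}=1$ on inner edges and
\begin{equation}\label{nodeeq}
hB_{vv}+\sum_w\frac{p_{vw}}{n_{vw}}\in\Z_q\qquad\text{for all nodes }v.
\end{equation}
It is \emph{smooth} if $p_{vw}$ is also a unit of $\Z_q/n_{vw}\Z_q$ when $w$ is a leaf.
\end{defn}

A rational number is an integer if it lies in every $\Z_q$. So Proposition \ref{reduction} and the Chinese remainder theorem give the following.

\begin{lemma}\label{crt}
A realization of order $h$ is the same as a choice of a $q$-solution for every prime $q$. It is smooth if and only if all the $q$-solutions are.\qed
\end{lemma}

The equations $p_{vw}p_{wv}=1$ are not linear. On a tree they can be solved by writing the $p_{vw}$ as quotients, as we now do. For $x\in\Q^V$ define $f=f(x)\in\Q^V$ by
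\[
f_v=m_v(x)/h\ \text{ at nodes},\qquad f_w=x_w\ \text{ at leaves}.
\]

\begin{lemma}\label{change}
The map $x\mapsto f(x)$ is invertible. Its inverse is given at a node $v$ by
\begin{equation}\label{xv}
x_v=hB_{vv}f_v-\sum_w\frac{f_w}{n_{vw}},
\end{equation}
where $w$ runs over all neighbors of $v$.
\end{lemma}

\begin{proof}
If $w$ is a leaf at $v$, then $l_{uw}=l_{uv}/n_{vw}$ for every node $u$. Hence $(hf_u)_{u\in\nodes}$ is obtained by applying $L$ to the vector with entries $x_v+\sum x_w/n_{vw}$, the sum being over the leaves at $v$. Now apply $B=L^{-1}$.
\end{proof}

Let $K\subset\Z^V$ be the lattice of those $f$ for which \eqref{xv} is an integer at every node. Then $K_q=K\otimes\Z_q$ is described in the same way inside $\Z_q^V$. For a $q$-solution $p$ put
\[
K(p)=\{f\in\Z_q^V: f_w+p_{vw}f_v\equiv0\bmod n_{vw}\text{ for all nodes $v$ and neighbors $w$}\}.
\]
The two congruences belonging to an inner edge are equivalent. If $f\in K(p)$, then
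\begin{equation}\label{key}
hB_{vv}f_v-\sum_w\frac{f_w}{n_{vw}}\equiv
f_v\Big(hB_{vv}+\sum_w\frac{p_{vw}}{n_{vw}}\Big)\pmod{\Z_q}.
\end{equation}
In particular $K(p)\subset K_q$.

\begin{prop}\label{linear}
Every $f\in K_q$ which is a unit at all nodes lies in $K(p)$ for exactly one $q$-solution, namely
\[
p_{vw}=-f_w/f_v \bmod n_{vw}.
\]
All $q$-solutions arise in this way. The smooth ones are those which arise from an $f$ that is a unit at all vertices.
\end{prop}

\begin{proof}
Given $f$, the formula for $p$ is forced, and it gives $p_{vw}p_{wv}=1$ on inner edges. The congruence \eqref{key} holds for this $p$. Its left side lies in $\Z_q$ and $f_v$ is a unit, so \eqref{nodeeq} holds. If $f$ is also a unit at the leaves, then $p$ is smooth.

Conversely, let $p$ be a $q$-solution. Put $f_r=1$ at some node $r$ and move outwards. Having defined $f_v$, define $f_w$ at the next vertex to be a lift of $-p_{vw}f_v$ if $q\mid n_{vw}$, and to be $1$ otherwise. Then $f\in K(p)$ and $f$ is a unit at the nodes. If $p$ is smooth, $f$ is a unit at the leaves too.
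\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ne} the order of a realization divides $D(\Gamma)$, so assume that $h$ does. By Lemma \ref{change}, the vectors $f\in K_q$ which are units at the nodes are the $f(x)$ with $x\in\Z_q^V$ and $\nu_q(m_v(x))=\nu_q(h)$ for all nodes $v$. Such an $f$ is a unit at a leaf $w$ if and only if $x_w$ is. These conditions on $x$ are open, so they can be met in $\Z_q^V$ if and only if they can be met in $\Z^V$. The theorem now follows from Lemma \ref{crt} and Proposition \ref{linear}.
\end{proof}

\begin{ex}
Let $\Gamma$ have two nodes $v,w$ and edge determinant $D$. The ideal condition at $v$ says that $m_v(\alpha)=d_v$ for some $\alpha\in\Z^V$ supported on the leaves at $w$. Subtracting the basis vector of $v$ from $\alpha$ gives a vector with $(m_v,m_w)=(0,D)$. In the same way the ideal condition at $w$ gives $(D,0)$. The sum of the two vectors works for $h=D$ and all primes. This recovers the existence theorem of \cite[Section 8]{Ped2} for positive diagrams.
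\end{ex}

\begin{ex}
Pedersen's second example has a central node $v_0$ with weights $42,15,40$ towards nodes $v_1,v_2,v_3$. These have weights $90,1722,165$ towards $v_0$, and leaf weights $(2,3)$, $(3,5)$, $(2,5)$. Here $D(\Gamma)=30$. Let $w$ be the leaf of weight $2$ at $v_3$. Then
\[
m_{v_0}(x)\equiv2x_w\pmod4,\qquad m_{v_3}(x)\equiv x_w\pmod 2 .
\]
These two numbers cannot have a common $2$-adic valuation $\le1$, so there is no realization.
\end{ex}

\begin{rem}\label{signs}
Theorem \ref{main} extends to diagrams with arbitrary signs, non-zero weights and non-zero edge determinants, with ``graph manifold'' in place of ``singularity link''. Negate one weight at each negative node, and form $l_{vu}$, $D_e$ and $B$ from the new weights. This changes the edge determinants at most by sign. By \eqref{step}, a matrix of linking numbers is determined by its diagonal and its entries on the edges. So by \eqref{cofactor} and Lemma \ref{inverse}, the condition $Q=hB$ of Proposition \ref{reduction} becomes $Q=hEBE$ for a diagonal matrix $E$ with entries $\pm1$. We then take absolute values in \eqref{ne}, and the corresponding signs enter \eqref{xv} and the definition of $K(p)$. Nothing else changes. We do not treat weights equal to zero, which do not occur for singularities.
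\end{rem}

\section{Counting the Realizations}\label{counting}

The condition of Theorem \ref{main} at $q$ involves $h$ only through $\nu_q(h)$. This has the following consequence.

\begin{cor}\label{orders}
If $h$ and $h'$ are orders of realizations of $\Gamma$, then so are their greatest common divisor and their least common multiple. The same holds for smooth realizations. If $\Gamma$ is realizable, there is an $h_0$ such that the orders of its realizations are exactly the positive $h$ with $h_0\mid h\mid D(\Gamma)$.
\end{cor}

\begin{proof}
For the first two statements, use at each prime the vector $x$ belonging to $h$ or the one belonging to $h'$. For the last, note that replacing $x$ by $qx$ raises all $\nu_q(m_v(x))$ by one.
\end{proof}

In particular, a diagram with at least two nodes comes from a graph orbifold if and only if it comes from one of order $D(\Gamma)$.

Fix $h$ again. Let $S=\nodes$ when counting all realizations, and $S=V$ when counting the smooth ones. Let $F\subset(\Z/h\Z)^{\nodes}$ be the image of $x\mapsto(m_v(x))_v$. Let $\pi_q$ be the proportion of the vectors in $K/qK$ whose coordinates in $S$ are all non-zero modulo $q$. Finally, let $c_q$ be the number of components of the forest with vertex set $S$ whose edges are those with $q\mid n_e$.

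\begin{thm}\label{count}
The number of realizations of order $h$, respectively of smooth ones, is $\prod_q r_q$, where
\[
r_q=q^{\nu_q(h/\num F)}\,\frac{\pi_q}{(1-1/q)^{c_q}} .
\]
The factor $r_q$ depends on $h$ only through $\nu_q(h)$.
\end{thm}

\begin{proof}
By Lemma \ref{crt} we must show that $r_q$ is the number of $q$-solutions, respectively of smooth ones. The map $f\mapsto x$ has determinant $\det(hB)=h/\prod n_e$, and it maps $K$ onto a sublattice of index $\num F$ in $\Z^V$. So $K$ has index $\num F\prod n_e/h$ in $\Z^V$. The index of $K(p)$ in $\Z_q^V$ is the $q$-part of $\prod n_e$. Therefore
\begin{equation}\label{index}
[K_q:K(p)]=q^{\nu_q(h/\num F)} .
\end{equation}

Give $K_q$ the Haar measure of total mass one. The vectors which are units on $S$ have measure $\pi_q$, and by Proposition \ref{linear} they are partitioned among the lattices $K(p)$. Choose the coordinates of a vector in $K(p)$ one at a time, moving outwards from a node. On a component of the forest, either all coordinates are units or none is. The first case has probability $1-1/q$, independently for the different components. So each $p$ accounts for the measure $(1-1/q)^{c_q}/[K_q:K(p)]$, and the formula follows.

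Multiplying $h$ by a $q$-adic unit only rescales the $n_e$ and the coordinates of $f(x)$ by units. This changes none of the terms in $r_q$.
\end{proof}

\begin{prop}\label{coprime}
Suppose $q\nmid h$. There is a $q$-solution if and only if at each node at most one weight is divisible by $q$. It is then unique and smooth.
\end{prop}

\begin{proof}
If two weights at $v$ are divisible by $q$, then so are all $l_{vu}$, and there is no solution. Assume this happens at no node. Walk from a node $v$ to a leaf $u$ without turning back, leaving each node along a weight divisible by $q$ whenever this is possible. Then $q\nmid l_{vu}$, so the linear form $m_v$ is non-zero modulo $q$.

For an inner edge $vw$, \eqref{step} gives integral linear forms $A$ and $A'$ with
\[
m_v=d_{vw}A+N_{vw}A',\qquad m_w=N_{wv}A+d_{wv}A'.
\]
If $q\mid n_{vw}$, then $q\mid D_{vw}$, so $m_v$ and $m_w$ are proportional modulo $q$. Cut $\Gamma$ along the other inner edges. For each piece we can then choose an $f(x)\in K_q$ which is a unit at all nodes of that piece. By \eqref{xv} its restriction to the piece, extended by zero, still lies in $K_q$. The sum of these restrictions is a unit at all nodes and gives a $q$-solution.

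By \eqref{index} every $q$-solution $p$ has $K(p)=K_q$, so it is unique by Proposition \ref{linear}. For a leaf $w$ at $v$ there is an $f\in K_q$ with $f_w=1$. Hence $p_{vw}$ is a unit modulo $n_{vw}$.
\end{proof}

For $h=1$ this is the classification of Eisenbud and Neumann.

\begin{ex}
The introduction of \cite{Ped2} considers the diagrams
$$\xymatrix@R=10pt@C=30pt@M=0pt@W=0pt@H=0pt{
\circ&&&&\circ\\
&\circ\ar@{-}[ul]_{3}\ar@{-}[dl]^{a}\ar@{-}[rr]^(.25){23}^(.75){15}&&
\circ\ar@{-}[ur]^{2}\ar@{-}[dr]_{3}&\\
\circ&&&&\circ}$$
with $a=18$ and $a=15$. For $a=18$ there are two links of order $3$ and two of order $21$, in agreement with the count given there. The diagram with $a=15$ is said there to come from no manifold. However, it satisfies Theorem \ref{main}(2) with $h=3$: for $q=3$ take $x$ equal to $2$ at the leaf of weight $15$, to $1$ at the other leaves and to $0$ at the nodes. The link has $b=1$ and leaf strings $3/1$, $15/8$ on the left, and $b=2$ and leaf strings $2/1$, $3/2$ on the right. The middle string is $25/3$, read from the left.
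\end{ex}

\section{Large and Small Primes}\label{primes}

Let $\Gamma$ have at least two nodes, and write $D=D(\Gamma)$. Let $G(\Gamma)$ be the finite abelian group with a generator $[v]$ for each node and a relation $\sum_v l_{vu}[v]=0$ for each vertex $u$.

\begin{defn}
$\Gamma$ satisfies the \emph{generation condition} if each of the elements $D[v]$ lies in the subgroup of $G(\Gamma)$ generated by the $D[u]$ with $u\ne v$.
\end{defn}

For $u\in V$ let $g_u$ be the greatest common divisor of the coordinates $f_u$ of the vectors $f\in K$. The generation condition at $v$ asks for an $x\in\Z^V$ with $m_v(x)=D$ and $D\mid m_u(x)$ at all nodes $u$. So it says exactly that $g_v=1$ at all nodes, for $h=D$.

\begin{thm}\label{large}
Let $\Gamma$ be positive with $k\geq2$ nodes. If $\Gamma$ comes from a graph orbifold, it satisfies the generation condition. Conversely, the generation condition gives a $q$-solution of order $D$ for every prime $q\geq k-1$. In particular it is necessary and sufficient if $k\le3$.
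\end{thm}

\begin{proof}
A realizable diagram has a realization of order $D$ by Corollary \ref{orders}. Then no prime divides $g_v$, by Proposition \ref{linear}.

For the converse, let $h=D$. Some inner edge has $q\nmid n_e$, and by \eqref{xv} the lattice $K_q$ is the direct sum of its parts on the two sides of that edge. Each side has at most $k-1\le q$ nodes, and each $f_v$ is a non-zero linear form modulo $q$. A vector space over $\F_q$ is not the union of $q$ or fewer hyperplanes. So some $f\in K_q$ is a unit at all nodes.
\end{proof}

The bound on $q$ is sharp for every prime, even under the semigroup condition. Recall that this condition asks, for each node $v$ and neighbor $w$, for a vector $\alpha$ of non-negative integers which is supported on the leaves of $\Gamma_{vw}$ and has $m_v(\alpha)=d_v$.

\begin{thm}\label{small}
For every prime $q$ there is a positive splice diagram with $q+2$ nodes which satisfies the semigroup condition and the generation condition, but comes from no graph orbifold.
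\end{thm}

\begin{proof}
Take a path of nodes $v_0,\dots,v_{q+1}$. Attach a leaf $w_j$ to each $v_j$, and one more leaf at each end. Put $n_e=q$ on the edges $v_{j-1}v_j$ with $1\le j\le q$ and on the edges to $w_0$ and $w_q$. Put $n_e=1$ on $v_qv_{q+1}$, and $n_e=q+1$ on the remaining edges.

The vectors $u_j=(1,j)$ for $0\le j<q$, together with $u_q=(0,1)$, represent all lines of $\F_q^2$. They satisfy $u_{j-1}+u_{j+1}=a_ju_j$ for $1\le j\le q-1$, where $a_{q-1}=1$ and the other $a_j$ equal $2$. Put $a_0=a_q=a_{q+1}=0$. Let $Q$ have the entries $-1/n_e$ on inner edges and $2q+a_j/q$ on the diagonal. It is diagonally dominant, hence positive definite.

Define the weights of $\Gamma$ and a number $h$ by \eqref{weights}. These are positive integers. Indeed, the row of $v_{q+1}$ is integral, and every other row becomes integral when multiplied by $q$. In the formula for $d_{vw}$ such a factor $q$ is supplied by the edge leading from $v_j$ towards $v$. The one exception is when that edge is $v_qv_{q+1}$, and then we use the edge to $w_q$. For $h$, argue in the same way with $v=v_{q+1}$.

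By \eqref{cofactor}, $L=hQ^{-1}$. Its principal minor on an inner edge is $N_{vw}N_{wv}D_{vw}$, so $\Gamma$ is positive. Lemma \ref{inverse} now gives $Q=hB$. Thus $D_e=hn_e$ and $D(\Gamma)=h$.

At every prime other than $q$, the collection $p=0$ is a solution. Write $f_j$ for $f_{v_j}$. A vector $f\in\Z_q^V$ lies in $K_q$ if and only if
\begin{equation}\label{rec}
f_{j-1}+f_{j+1}\equiv a_jf_j\pmod q\qquad(1\le j\le q-1),
\end{equation}
and $f_{w_0}\equiv-f_1$ and $f_{w_q}\equiv-f_{q-1}$ modulo $q$. The solutions of \eqref{rec} are $f_j\equiv\varphi(u_j)$, where $\varphi$ is a linear form on $\F_q^2$. So any one $f_j$ can be a unit, and the generation condition holds. But every $\varphi$ vanishes on some $u_j$, so there is no $q$-solution. By Corollary \ref{orders}, $\Gamma$ has no realization of any order.

It remains to check the semigroup condition for an inner edge $vw$. Put $f=0$ outside $\Gamma_{vw}$ and $f_w=n_{vw}$. Moving outwards, choose the values of $f$ at the other nodes of the branch in $\{1,\dots,q\}$, so that \eqref{rec} holds whenever $v_j\in\Gamma_{vw}$. For $v_j\in\Gamma_{vw}$ put $f_{w_j}=n_{v_jw_j}(Qf)_j$, and put $f=0$ at the extra leaf. The $f_{w_j}$ are integers, and they are non-negative because $Q_{jj}\geq2q$. By \eqref{xv} the corresponding $x$ equals $-1$ at $v$ and vanishes at the other nodes. Since $m_v(x)=hf_v=0$, the leaf part of $x$ is the required $\alpha$.
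\end{proof}

\section{An Algorithm for Deciding Realizability}\label{algorithm}

At a small prime we have to find a vector without zero coordinates in a subspace of $\F_q^S$. This is an instance of the critical problem of Crapo and Rota \cite{CR}, which in general includes graph coloring. Here the tree makes it tractable, by the dynamic programming used for matroids of bounded branch-width (compare \cite{Hl}).

\begin{lemma}\label{dp}
Given a basis of $K$, one can decide whether there is a $q$-solution, or a smooth one, in time polynomial in $q$ and the size of the input.
\end{lemma}

\begin{proof}
Let $S$ be as in Section \ref{counting}, and let $C$ be the image of $K$ in $\F_q^V$. For $A\subset V$ let $C^A$ be the projection of $C$ to $\F_q^A$, and let $C_A\subset C^A$ consist of the vectors of $C$ supported on $A$. Let $T_A\subset C^A/C_A$ be the set of classes containing a vector with no zero on $A\cap S$. By Proposition \ref{linear} we must decide whether $T_V$ is empty.

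Suppose $A$ is the disjoint union of $A'$ and $A''$, and let $c'\in C^{A'}$ and $c''\in C^{A''}$. Since $C_{A'}\oplus C_{A''}\subset C_A$, the classes of $c'$ and $c''$ determine whether $(c',c'')$ lies in $C^A$, and if so they determine its class. Thus $T_A$ is computed from $T_{A'}\times T_{A''}$ by linear algebra.

Root the tree at a node. We can build $V$ from single vertices by $\num V-1$ such unions, in such a way that each intermediate set is a union of branches at one node $v$. For such a set $A$, consider the homomorphism
\[
K\to\Q^2,\qquad f\mapsto\Big(f_v,\ \sum_{w\in A}f_w/n_{vw}\Big),
\]
the sum being over the neighbors of $v$ in $A$. If $f$ is in its kernel, then by \eqref{xv} the restriction of $f$ to $A$ lies in $K$. The image is generated by two elements, so $\dim C^A/C_A\le2$. Each union therefore involves at most $q^4$ pairs.
\end{proof}

\begin{thm}
One can decide in polynomial time whether a positive splice diagram, with weights written in binary, comes from a graph orbifold, and whether it comes from a singularity link. The order $h$ may be prescribed or not.
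\end{thm}

\begin{proof}
Suppose first that $h$ is given and divides $D(\Gamma)$. A basis of $K$, and hence the numbers $g_u$, can be computed in polynomial time \cite{KB}. We need $g_u=1$ for all $u\in S$. As in Theorem \ref{large}, this suffices at the primes $q\geq\num V$. Lemma \ref{dp} handles the other primes.

Now let $h$ be free. A diagram with one node always has a smooth realization: take all $p_{vw}=1$ and $b_v$ large. So assume there are at least two nodes. For orbifolds we test $h=D(\Gamma)$.

For links, start with $h=D(\Gamma)$. While some leaf $w$ has $g_w>1$, replace $h$ by $h/g_w$ and recompute $K$. Note that $g_w$ divides $h$. If the order $h'$ of a smooth realization divides $h$, then multiplying its vectors $x$ by $h/h'$ shows that $g_w$ divides $h/h'$. So every such $h'$ divides the final value of $h$, which is reached after at most $\log_2D(\Gamma)$ steps.

For this $h$ we have $g_w=1$ at all leaves. Let $q\geq\num V$. If there is a smooth $q$-solution for some exponent $\le\nu_q(h)$, then multiplying $x$ by a power of $q$ shows that $q\nmid g_v$ for all nodes $v$. Conversely, if $q$ divides no $g_v$, there is a smooth $q$-solution for the exponent $\nu_q(h)$. So we check that the $g_v$ have only prime factors less than $\num V$. For each prime $q<\num V$ we apply Lemma \ref{dp} to all orders $q^j$ dividing $h$. By Theorem \ref{main} the exponents can be chosen independently at different primes.
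\end{proof}

\section{The Congruence Condition}\label{congruence}

Assume that $\Gamma$ satisfies the semigroup condition. Choose an admissible monomial for each node $v$ and neighbor $w$, that is, an exponent vector $\alpha^{vw}$ as in Section \ref{primes}. Let $Y$ be the set of differences $\alpha^{vw}-\alpha^{vw'}$.

\begin{defn}
A realization is \emph{compatible} with the monomials if two conditions hold. First, $o_u$ divides all exponents of the variable of each leaf $u$. Second, after these exponents are divided by $o_u$, the discriminant group of the underlying plumbing diagram transforms the monomials at each node by the same character.
\end{defn}

For a smooth realization this is the congruence condition of \cite{NW05}. The hypothesis of Pedersen's theorem \cite[Theorem 7.5]{Ped2} is a set of reducible semigroup coefficients satisfying the orbifold congruence condition. It implies compatibility \cite[Proposition 7.2]{Ped2}, and compatibility is what his proof uses.

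\begin{lemma}\label{compatible}
A realization is compatible with the monomials if and only if, for every $y\in Y$, the vector $f(y)$ is integral and
\begin{equation}\label{cong}
f_w(y)+p_{vw}f_v(y)\equiv0\pmod{n_{vw}}
\end{equation}
for all nodes $v$ and neighbors $w$.
\end{lemma}

\begin{proof}
At a leaf $w$, \eqref{cong} implies $o_w\mid y_w$. The monomials at one node have disjoint supports, so either condition in the lemma implies that $o_w$ divides all exponents. Assume this.

Let $e_w$ be the dual basis element of the last vertex on the string to the leaf $w$, or of the node if that string is empty. The Laurent monomial with exponents $y_w/o_w$ is invariant under the discriminant group if and only if the rational cycle $Z=-\sum(y_w/o_w)e_w$ is integral. Eliminating the strings, and using $Q=hB$ and Lemma \ref{change}, we see that $Z$ has multiplicity $f_v(y)$ at each node $v$.

Consider a string from $v$ with continued fraction $n/p$ in lowest terms. Let $\mu_0=f_v(y)$, and let $\mu_1,\dots,\mu_k$ be the multiplicities along the string. Let $\mu_{k+1}$ be $f_w(y)$ if the string leads to a node $w$, and $y_w/o_w$ if it leads to a leaf $w$. The $\mu_i$ satisfy the three-term recursion given by the Euler numbers, so $\mu_{k+1}=n\mu_1-p\mu_0$. They are all integers if and only if $\mu_0$ and $\mu_1$ are. Hence $Z$ is integral if and only if $f(y)$ is integral and \eqref{cong} holds.
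\end{proof}

Substituting $p_{vw}=-f_w/f_v$ from Proposition \ref{linear} makes \eqref{cong} linear in $f$. With Lemma \ref{crt} we obtain the following.

\begin{thm}\label{congthm}
There is a realization of order $h$ compatible with the given monomials if and only if the following hold:
\begin{enumerate}
\item $h$ divides $D(\Gamma)$ and all $m_v(y)$ with $y\in Y$;
\item for every prime $q$ there is an $f\in K_q$ which is a unit at the nodes and satisfies
\[
f_v\,f_w(y)\equiv f_w\,f_v(y)\pmod{n_{vw}}
\]
for all edges $vw$ and all $y\in Y$.
\end{enumerate}
The realization can be chosen smooth if and only if $f$ can always be chosen to be a unit at all vertices.\qed
\end{thm}

For two nodes, Pedersen showed that a compatible orbifold always exists. For three nodes this fails, even if the diagram comes from a singularity.

\begin{prop}
The diagram
$$\xymatrix@R=14pt@C=30pt@M=0pt@W=0pt@H=0pt{
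\circ&&&\circ&&&\circ\\
&\circ\ar@{-}[ul]_{4}\ar@{-}[dl]^{6}\ar@{-}[rr]_(.25){199}_(.75){4}&&
\circ\ar@{-}[u]_{3}\ar@{-}[rr]_(.25){11}_(.75){22}&&
\circ\ar@{-}[ur]^{3}\ar@{-}[dr]_{5}&\\
\circ&&&&&&\circ}$$
is the splice diagram of a singularity link and satisfies the semigroup condition. No graph orbifold with this diagram is compatible with any choice of admissible monomials.
\end{prop}

\begin{proof}
Call the nodes $v_1,v_2,v_3$ from left to right. The edge determinants are $4$ and $62$, so $D(\Gamma)=2$. Let $x$ be $1$ at the leaves and $0$ at the nodes. Then the $m_{v_i}(x)$ are $2830$, $470$ and $686$, all of $2$-adic valuation one. No odd prime divides two weights at one node. By Proposition \ref{coprime} and Theorem \ref{main} there is a link of order $2$. Explicitly, its nodes have $b=1,5,2$. Its leaf strings are $4/1$ and $6/1$ at $v_1$, $3/2$ at $v_2$, and $3/2$ and $5/3$ at $v_3$. Its inner strings, read from the left, are $2/1$ and $31/24$.

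The semigroup condition holds because
\[
199\in\langle11,15,9\rangle,\qquad 4\in\langle6,4\rangle,\qquad
11\in\langle5,3\rangle,\qquad22\in\langle18,12,4\rangle .
\]

The only admissible monomial at $v_2$ towards $v_1$ is the variable of the leaf $w$ of weight $6$. Let $y$ be its exponent vector minus that of another monomial at $v_2$. Then $y_w=1$ and $m_{v_1}(y)=4\cdot199-24\cdot33=4$. Every realization has order $h$ dividing $2$, so $f_{v_1}(y)=4/h$ is even. On the edge $v_1w$ the congruence \eqref{cong} reads
\[
1+p_{v_1w}f_{v_1}(y)\equiv0\pmod 6,
\]
which is impossible.
\end{proof}

\end{document}
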